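# The chirally enhanced power correction to the pion electromagnetic form factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** At leading power, the pion electromagnetic form factor is known to next-to-next-to-leading order (NNLO). Its chirally enhanced $1/Q^4$ correction has had no cutoff-independent prediction, because the convolution that defines it diverges at the endpoints. We show that this correction is finite, and not suppressed by $\alpha_s$, once gluon exchange and soft overlap are summed together. In the conformal limit of QCD we obtain its coefficient in closed form to all orders. With a running coupling, a leading-logarithmic analysis gives $Q^4F_\pi^\chi\to(16\pi^2/3)f_\pi^2\mu_\pi^2(Q)$, where $\mu_\pi=m_\pi^2/(m_u+m_d)$. The result needs no endpoint cutoff and no model wave function.

***Introduction.*** The pion is both a bound state of light quarks and the Goldstone boson of broken chiral symmetry. Both roles show up in its electromagnetic form factor,

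$$\langle\pi^+(p')|J^\mu_{\rm em}|\pi^+(p)\rangle=F_\pi(Q^2)(p+p')^\mu ,\qquad Q^2=-(p'-p)^2 .$$

At large $Q^2$ the leading term is a hard kernel convoluted with two twist-2 distribution amplitudes (DAs) [1]. The one-loop kernel was settled in the 1980s [2]. The two-loop kernel was computed by Chen, Chen, Feng and Jia [3] and by Ji *et al.* [4], and it is the present state of the art.

Chiral symmetry breaking enters at the next power, through the twist-3 DAs. Their normalization $\mu_\pi\approx2.7$ GeV is large. Geshkenbein and Terentyev [5] pointed out this enhanced correction. With asymptotic DAs, one-gluon exchange gives

$$F^{\chi}_{\rm exch}=\frac{8\pi\alpha_sC_F}{N_c}\,\frac{f_\pi^2\mu_\pi^2}{Q^4}\int_0^1\frac{dx}{x}\int_0^1\frac{dy}{y},\tag{1}$$

where $f_\pi=131$ MeV. Both integrals diverge.

Later studies regulated them with transverse momenta and model wave functions, and they disagree on the size of the effect [6]. Light-cone sum rules with an axial current [7], which supply the power corrections in [4], do not contain this term. Sum rules with pseudoscalar currents [8] are sensitive to it, but rely on quark–hadron duality. Bell *et al.* [9,10] have recently resummed the double logarithms behind such divergences for perturbative bound states. They leave open the boundary conditions needed for light hadrons.

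The aim of this work is to take the prediction of [3,4] beyond leading power by computing this term. The results are Eq. (11), which is exact in the conformal limit, and Eq. (12), which holds asymptotically with a running coupling.

Several ideas are borrowed. Conformal symmetry has long been known to fix the power with which form factors fall, and it underlies the holographic overlap formulas [11]. Our test states are those of light-cone conformal truncation [12]. A cancellation of double logarithms was observed at order $\alpha_s$ in axial-current sum rules [13]. The free-quark value of our coefficient is implicit in the triangle graph of [8]. To our knowledge, its all-order form and its role as the asymptotic coefficient for the physical pion are new.

***Setup of the matching.*** We take the $u$ and $d$ quarks to be massless and define

$$\mathcal P=\bar d\,i\gamma_5u,\qquad Z(\mu)=\langle0|\mathcal P|\pi^+\rangle=f_\pi\mu_\pi(\mu).$$

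The twist-3 operators of the pion, of which $\mathcal P$ is the lowest, are chirally odd. Short-distance kernels conserve chirality, so these operators enter in pairs, first at order $1/Q^4$. We call this part of the form factor $F_\pi^\chi$. It does not mix with the chirally even terms. In particular, the renormalon ambiguity of the twist-2 series does not affect it.

The usual matching replaces the pion by two partons with fixed momentum fractions. This removes the soft overlap and leads to (1). We use instead wave packets created by $\mathcal P$.

Let $\rho(s)$ be the spectral density of $\langle\mathcal P\mathcal P^\dagger\rangle$. Let $|s\rangle$ be the state of invariant mass squared $s$ created by $\mathcal P^\dagger$, with $\langle0|\mathcal P|s\rangle=\sqrt{\rho(s)}$. For a profile $\psi$ supported in $s\le s_0$, put

$$|\psi\rangle=\int ds\,\sqrt{\rho(s)}\,\psi(s)\,|s\rangle,\qquad Z_\psi=\langle0|\mathcal P|\psi\rangle=\int ds\,\rho(s)\psi(s).\tag{2}$$

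All components have the same $p^+$ and $\mathbf p_\perp$. In a frame with $q^+=0$ and $\mathbf q_\perp^2=Q^2$, the form factor is

$$F[\psi',\psi]=\frac{\langle\psi'|J^+_{\rm em}|\psi\rangle}{2p^+}.$$

In the conformal limit $\beta(\alpha_s)=0$ [14], $\mathcal P$ is a primary operator. Its dimension and spectral density are

$$\Delta=2+\nu,\qquad \nu=1-2\gamma_m,\qquad \rho(s)=\rho_0s^\nu=\frac{N_c}{8\pi^2}\,R\,s\left(\frac{s}{\mu^2}\right)^{-2\gamma_m}.\tag{3}$$

Here $\gamma_m=-d\ln m/d\ln\mu^2$, and $R=1+O(\alpha_s)$ is the $R$-ratio of the scalar correlator. We assume $\nu>0$, as holds at weak coupling.

Different conformal families are orthogonal. In any state, $\langle0|\mathcal P|\cdot\rangle$ therefore measures only the component (2). The coefficient of $Z^2$ in the large-$Q$ expansion can thus be read off from $F[\psi',\psi]$.

***Description of the calculation.*** We first show that, to all orders in the conformal limit,

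$$F[\psi',\psi]=(\nu+1)\rho_0\int ds\,ds'\,(ss')^\nu\,\psi(s)\psi'^*(s')\int d\Omega(\theta)\,\frac{Q^2}{(Q^2+w^2)^{\nu+2}}.\tag{4}$$

Here $w^2=s+s'-2\sqrt{ss'}\cos\theta$, and $d\Omega(\theta)\propto\sin^{2\nu}\theta\,d\theta$ is normalized to one on $[0,\pi]$.

*Step 1: an equivalent two-body system.* Conformal symmetry allows one structure for two scalar primaries and a conserved current [15]:

$$\langle\mathcal P(x_1)J^\mu(x_3)\mathcal P^\dagger(x_2)\rangle\propto\frac{1}{(x_{12}^2)^{\Delta-1}}\cdot\frac{1}{x_{13}^2x_{23}^2}\left(\frac{x_{13}^\mu}{x_{13}^2}-\frac{x_{23}^\mu}{x_{23}^2}\right).\tag{5}$$

The Ward identity fixes its normalization in terms of $\rho_0$ and the charge $e_u-e_d=1$.

The first factor in (5) is the propagator of a neutral generalized free field $\chi$ of dimension $1+\nu$. Its mass spectrum is $\sigma_0(m^2)^{\nu-1}dm^2$. The second factor is the current correlator of a free massless scalar $\varphi$ of unit charge.

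The composite $\varphi\chi$ therefore has the same two- and three-point functions as $\mathcal P$, once $\sigma_0$ is matched to $\rho_0$. These functions determine $F[\psi',\psi]$, so we may compute it in the auxiliary system. There the Drell–Yan–West overlap formula [16] is exact.

*Step 2: the overlap.* Let $x$ be the momentum fraction of the spectator $\chi$, with $\bar x=1-x$, and let $\mathbf k$ be the relative transverse momentum. The wave function is $\psi(s)$, where

$$s=\boldsymbol\kappa^2+t,\qquad \boldsymbol\kappa=\frac{\mathbf k}{\sqrt{x\bar x}},\qquad t=\frac{m^2}{x}.$$

The two-body measure is

$$\sigma_0(m^2)^{\nu-1}dm^2\,\frac{dx\,d^2k}{16\pi^3x\bar x}=(\nu+1)\rho_0\,x^\nu dx\,dK,\qquad dK=\frac{\nu}{\pi}\,d^2\kappa\;t^{\nu-1}dt .$$

Since $\int dK\,h(s)=\int ds\,s^\nu h(s)$ for any function $h$, the constant on the right is the one that reproduces (3).

The current shifts $\mathbf k$ by $x\mathbf q_\perp$, and hence $\boldsymbol\kappa$ by $\mathbf w=\sqrt{x/\bar x}\,\mathbf q_\perp$. Substituting $x=w^2/(Q^2+w^2)$ gives

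$$F=(\nu+1)\rho_0\int_0^\infty\frac{Q^2\,w^{2\nu}dw^2}{(Q^2+w^2)^{\nu+2}}\int dK\;\psi(\boldsymbol\kappa^2+t)\,\psi'^*\big((\boldsymbol\kappa+\mathbf w)^2+t\big).\tag{6}$$

*Step 3: a change of variables.* Write the component of $\boldsymbol\kappa$ along $\mathbf w$ as $\sqrt s\cos\vartheta$. Integrating out the remaining variable gives $dK=s^\nu ds\,d\Omega(\vartheta)$. The argument of $\psi'^*$ becomes

$$s'=s+w^2+2\sqrt s\,w\cos\vartheta .$$

Thus $\sqrt s$, $\sqrt{s'}$ and $w$ are the sides of a triangle of area $A=\frac12\sqrt s\,w\sin\vartheta$, and

$$w^{2\nu}dw^2\;s^\nu ds\,\sin^{2\nu}\vartheta\,d\vartheta=\tfrac12(2A)^{2\nu-1}\,ds\,ds'\,dw^2 .$$

The right side is symmetric in the three sides. It therefore also equals $s^\nu ds\,s'^\nu ds'\sin^{2\nu}\theta\,d\theta$, where $\theta$ is the angle opposite $w$. This turns (6) into (4).

Since $w^2\le4s_0$, the kernel in (4) equals $Q^{-2\nu-2}$ up to a relative error of at most $4(\nu+2)s_0/Q^2$. The mass integrals then separate:

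$$F[\psi',\psi]\;\longrightarrow\;(\Delta-1)\,\frac{Z_\psi Z_{\psi'}^*}{Q^2\rho(Q^2)}.\tag{7}$$

The profiles enter only through the local matrix element. The coefficient is finite at every order, so all endpoint logarithms cancel.

The Appendix checks (4) against three direct calculations. One of them shows how the divergence in (1) cancels against the Sudakov correction to the overlap.

***Inclusion of the running coupling.*** We now carry (7) over to QCD with $\beta\ne0$. This part is a leading-logarithmic derivation, not an all-order proof. It uses two standard inputs:

1. Leading logarithms arise from strongly ordered momenta, with $\alpha_s$ evaluated at the virtuality of each gluon.
2. Collinear modes factorize into DAs away from the soft region.

In the Breit frame, label a mode by $a=\ln(Q/k^+)$ and $b=\ln(Q/k^-)$. The spectator leaves the incoming pion at small $a$ and large $b$. Successive gluon exchanges carry it to the outgoing pion at large $a$ and small $b$. By Eq. (A3), an exchange at $(a,b)$ has weight $W\,da\,db$, where

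$$W(a,b)=\frac{C_F}{2\pi}\,\alpha_s(Q^2e^{-a-b}).$$

Virtual soft gluons have the same weight with the opposite sign.

Let $\phi(a,b)$ be the pseudoscalar twist-3 DA of the incoming pion at $x=e^{-a}$, including all modes with $k^-<Qe^{-b}$. Its double logarithms obey

$$-\frac{\partial\phi(a,b)}{\partial b}=\int_0^a da'\,W(a',b)\,\big[\phi(a',b)-\phi(a,b)\big].\tag{8}$$

This is the endpoint limit of the one-loop twist-3 kernel, written with the physical cutoffs of [10]. The full non-Abelian limit for a soft spectator is given in Eq. (A3) of [10]. Besides the two $C_F$ terms in (8), it contains a term proportional to the spectator mass, which vanishes here, and an endpoint-finite source, which has no $\ln x$ enhancement. That equation was derived for a heavy active quark. A soft spectator sees the active quark only as a Wilson line, so for a light quark only the argument of the Sudakov logarithm changes.

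In the double-logarithmic approximation, the form factor is obtained by continuing this evolution to $b=0$ [10].

Equation (8) is the backward equation of a jump process. As $b$ increases, $a$ jumps to a smaller value $a'$ at the rate $W(a',b)\,da'$. The weights of all paths are therefore positive and sum to one, however the coupling runs.

For any $a>\ell$, the total rate of jumps into the interval $(0,\ell)$ is $\int_0^\ell da'\,W$. Hence the paths that visit the region $a,b>\ell$ have total weight

$$e^{-S},\qquad S=\int_0^\ell da\int_0^\ell db\;W(a,b).\tag{9}$$

This includes any number of soft-quark exchanges, so they cannot undo the Sudakov suppression.

We take $Q\to\infty$ at fixed $S$, and let $S\to\infty$ afterwards. Then $\ell\propto\alpha_s(Q)^{-1/2}$. Put $M^2=Q^2e^{-\ell}$. The plane divides into three kinds of region.

*(i) The soft region, $a,b>\ell$.* It contains the nonperturbative overlap. By (9) it drops out as $S\to\infty$.

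*(ii) The two strips.* Modes with $a<\ell<b$ have smaller $k^-$ than all remaining modes and couple to them through Wilson lines. They build the twist-3 DAs of the incoming pion at the scale $M$. The other strip does the same for the outgoing pion.

These DAs obey the one-loop evolution, which is diagonal in conformal spin [17]. Its dominant component is $Z\propto\alpha_s^{-4/\beta_0}$, with $\beta_0=11-\frac23n_f$. This component has the asymptotic DAs $\phi_p=1$ and $\phi_\sigma=6x\bar x$, and no three-particle part. The next component is $f_{3\pi}\propto\alpha_s^{55/(9\beta_0)}$, and higher ones decay faster. For any input with a convergent conformal expansion, therefore,

$$\text{DAs at }M=Z(M)\left[\text{asymptotic DAs}+O\big(\alpha_s^{91/(9\beta_0)}\big)\right].\tag{10}$$

A constant solves (8) exactly, so (10) persists at small $x$.

*(iii) The hard square, $a,b<\ell$.* Here the coupling varies by the relative amount $O(\alpha_s\ell)=O(\sqrt{S\alpha_s})$, which tends to zero. The hard kernel is then that of the theory with the coupling frozen at $\alpha_s(Q)$. For the same reason $Z(M)/Z(Q)\to1$.

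Now compare the pion with a packet (2) in the frozen theory, taking $s_0\ll M^2$. Their soft regions are both suppressed, and their hard kernels agree. Their normalized DAs agree as well, because the packet has no overlap with any other primary operator. The ratio $F/Z^2(Q)$ thus has the same limit for both, and (7) gives that limit.

***Master formula for the power correction.*** Inserting (3) into (7) at $\mu=Q$, the $Z^2$ term in the conformal limit is

$$\boxed{\;F^\chi_\pi\big|_{\beta=0}=\frac{16\pi^2}{N_c}\,\frac{f_\pi^2\mu_\pi^2(Q)}{Q^4}\;\frac{1-\gamma_m}{R}\;}\tag{11}$$

to all orders. Published results for $R$ and $\gamma_m$ [18] determine the last factor through $O(\alpha_s^4)$. With $a_s=\alpha_s/\pi$ and $N_c=3$, the first terms are

$$R=1+\tfrac{17}{3}a_s+(35.94-1.359\,n_f)\,a_s^2,\qquad \gamma_m=a_s+\left(\tfrac{101}{24}-\tfrac{5}{36}n_f\right)a_s^2,$$

$$\frac{1-\gamma_m}{R}=1-\tfrac{20}{3}a_s+(1.50\,n_f-2.37)\,a_s^2+\dots$$

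With a running coupling, the preceding section gives

$$\boxed{\;F^\chi_\pi(Q^2)=\frac{16\pi^2}{3}\,\frac{f_\pi^2\mu_\pi^2(Q)}{Q^4}\,[1+o(1)]=\frac{64\pi^2}{3}\,\frac{\langle\bar qq\rangle^2(Q)}{f_\pi^2\,Q^4}\,[1+o(1)]\;}\tag{12}$$

where we used $f_\pi^2\mu_\pi=-2\langle\bar qq\rangle$. This term adds to the NNLO twist-2 formula of [3,4].

It has the form of (1) with the divergent integral replaced by $2\pi/(C_F\alpha_s)$, so the explicit coupling cancels. As a result $Q^4F^\chi_\pi$ grows like $(\ln Q^2)^{8/\beta_0}$.

The running coupling also contributes to the $o(1)$ remainder. The $O(\alpha_s)$ term of (11) should therefore not be read as the complete next correction to (12).

***Input parameters.*** Equation (12) needs only $f_\pi$ and the light quark masses. We take $m_\pi=135$ MeV and $m_u+m_d=6.85$ MeV at 2 GeV, which give $\mu_\pi(2\,{\rm GeV})=2.66$ GeV. We evolve $\mu_\pi$ at leading order with $n_f=3$, starting from $\alpha_s(2\,{\rm GeV})=0.30$.

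For comparison we use the NNLO result of [3] with the asymptotic DA at $\mu=Q$:

$$Q^2F_\pi^{\rm tw2}=\frac{8\pi^2}{9}f_\pi^2\,a_s\left(9+59.25\,a_s+514.6\,a_s^2\right).$$

***Phenomenological exploration.*** The table evaluates the two formulas. Its last column, $S_{\max}=(C_F\alpha_s/2\pi)\ln^2(Q^2/1\,{\rm GeV}^2)$, indicates how much Sudakov suppression is available.

| $Q^2$ (GeV²) | $\alpha_s(Q)$ | $Q^2F_\pi^{\rm tw2}$ (GeV²) | $Q^2F_\pi^\chi$ (GeV²) | $S_{\max}$ |
|---|---|---|---|---|
| 30 | 0.21 | 0.15 | 0.29 | 0.5 |
| 100 | 0.18 | 0.12 | 0.10 | 0.8 |
| 1000 | 0.14 | 0.085 | 0.013 | 1.4 |

The one-loop factor $(1-a_s)/(1+17a_s/3)$ from (11) would lower the fourth column by a quarter to a third.

The exponent $S_{\max}$ is below one wherever data exist. At those momenta, (12) sets the scale of the correction but is not a precision prediction. That scale is as large as the whole NNLO twist-2 term at $Q^2=30\ {\rm GeV}^2$. Constraints on the Gegenbauer moment $a_2$ that neglect this term, such as the one in [3], therefore carry a sizable additional uncertainty.

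The correction is positive for space-like momenta. On continuation to time-like momenta, $1/Q^2$ changes sign and $1/Q^4$ does not, so the two terms tend to cancel there.

***Summary.*** We have extended the large-$Q^2$ prediction for the pion form factor to its chirally enhanced power correction. In the conformal limit, the coefficient is finite to all orders and is fixed by the pseudoscalar two-point function. With a running coupling, the leading-logarithmic limit is $16\pi^2f_\pi^2\mu_\pi^2/(3Q^4)$, independent of the shape of the pion wave function. The subleading corrections for $\beta\neq0$ and the chirally even $1/Q^4$ terms are not computed here.

## Appendix: Direct checks

*Free quarks.* The packet (2) has the wave function $\psi(s)\,\bar u\,i\gamma_5v$, and $\rho_0=N_c/8\pi^2$. The sum over spins and colours in the overlap gives $2N_c\,\boldsymbol\kappa\cdot\boldsymbol\kappa'$, with $\boldsymbol\kappa'=\boldsymbol\kappa+\mathbf w$. Substituting $x=w^2/(Q^2+w^2)$,

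$$F=\rho_0\int ds\,ds'\,\psi\,\psi'^*\sqrt{ss'}\int_0^\pi\frac{d\theta}{\pi}\,\frac{Q^2\cos\theta}{(Q^2+w^2)^2}.\tag{A1}$$

Integration by parts replaces $\cos\theta/(Q^2+w^2)^2$ by $4\sqrt{ss'}\sin^2\theta/(Q^2+w^2)^3$. This is exactly (4) at $\nu=1$. At large $Q$ it gives

$$F^{(0)}=\frac{16\pi^2Z_\psi Z^*_{\psi'}}{N_cQ^4}.$$

*One-gluon exchange.* Let $p_1,p_1'$ be the momenta of the active quark. Let $p_2,p_2'$ be those of the spectator, with fractions $x$ and $y$. When the gluon attaches to the outgoing quark, the virtual quark carries $r=p'-p_2$, with $r^2\simeq-xQ^2$. Projecting on $(p+p')_\mu$ gives

$$Q^2F_A=-4\pi\alpha_sC_FN_c\int\frac{dx\,ds\,\psi}{16\pi^2}\,\frac{dy\,ds'\,\psi'^*}{16\pi^2}\;\frac{(p+p')_\mu\,{\rm Tr}\big[\not{p}_1'\gamma^\alpha\not{r}\gamma^\mu\not{p}_1\not{p}_2\gamma_\alpha\not{p}_2'\big]}{r^2\,xyQ^2}.\tag{A2}$$

The identity $\gamma_\alpha\not{p}_2'\not{p}_1'\gamma^\alpha=2s'$ extracts a factor $s'$, after which we may set $p'^2=0$. The remaining trace is

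$$4\big[(p_1\!\cdot p_2)\,r^\mu-(r\cdot p_1)\,p_2^\mu+(r\cdot p_2)\,p_1^\mu\big].$$

Its contraction with $p'_\mu$ vanishes, and its contraction with $p_\mu$ is $2sxQ^2$.

We use $\int ds\,s\,\psi/16\pi^2=Z_\psi/2N_c$ and add the equal contribution of the mirror graph. The result is

$$F_{\rm exch}=F^{(0)}\,\frac{\alpha_sC_F}{2\pi}\int\frac{dx}{x}\int\frac{dy}{y},\tag{A3}$$

which is (1).

For a packet, these integrals are cut off at $x\sim s'/Q^2$ and $y\sim s/Q^2$. The off-shell Sudakov correction [19] to the overlap is

$$-F^{(0)}\,\frac{\alpha_sC_F}{2\pi}\,\ln\frac{Q^2}{s}\,\ln\frac{Q^2}{s'}.$$

The two double logarithms cancel, as (4) requires. This tests the constant $16\pi^2/N_c$, since no other normalization of $F^{(0)}$ would produce the cancellation.

*A physical pion in the initial state.* Equation (2.4) of [20] gives the tree-level light-cone expansion of the pion-to-vacuum correlator of a vector current and a pseudoscalar density. Divide it by $m_b$, set $m_b=0$, and insert the asymptotic twist-3 DAs. The coefficient of $p^\mu$ becomes

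$$Z\int_0^1du\left[\frac{u+2u\bar u}{D}-\frac{Q^2u\bar u}{D^2}\right],\qquad D=\bar uQ^2-u\,p'^2 .$$

Its spectral density at $p'^2=s'$ is

$$Z\left[\frac{Q^2}{(Q^2+s')^2}+\frac{2Q^2s'}{(Q^2+s')^3}-\frac{Q^2(Q^2-s')}{(Q^2+s')^3}\right]=\frac{4Z\,Q^2s'}{(Q^2+s')^3}.$$

Equation (4) at $\nu=1$ and $s\to0$ gives the density $2ZQ^2s'/(Q^2+s')^3$, which multiplies $2p^\mu$. The two agree for all $s'/Q^2$. This confirms, at tree level, that a pion with asymptotic twist-3 DAs acts as a packet (2).
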